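\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\centerline{\bf\large THE BERGMAN KERNEL ON AN ORBIFOLD}
\smallskip
\centerline{\bf\large AS A GEOMETRIC SERIES}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $(L,h)$ be a positive holomorphic line bundle over a compact complex manifold $M$ of dimension $n$. Let $g$ be the K\"ahler metric with form $\omega=Ric(h)$, and put $dV=\omega^n/n!$. An $L^2$-orthonormal basis $\{S^N_0,\dots,S^N_{d_N}\}$ of $H^0(M,L^N)$ defines the Bergman function
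$$B_N(z)=\sum_{i=0}^{d_N}\|S^N_i(z)\|^2_{h_N}.$$
Tian \cite{T} found its leading term by means of peak sections. The lower order terms were first obtained from the parametrix of Boutet de Monvel and Sj\"ostrand \cite{BS}.

\begin{theorem}[Catlin \cite{C}, Zelditch \cite{Z}]
There are smooth functions $a_0=1,a_1,a_2,\dots$ on $M$ such that, for all $R$ and $k$,
$$\Big\|B_N-\sum_{0\le j<R}a_jN^{n-j}\Big\|_{C^k}\le C_{R,k}N^{n-R}.$$
\end{theorem}

Lu \cite{L} identified $a_1$ as the scalar curvature, a fact that underlies Donaldson's work \cite{D} on balanced metrics. If $h=e^{-\varphi}$ locally, our normalizations are
$$\omega=\tfrac{i}{2\pi}\partial\dbar\varphi,\qquad
\mathrm{Scal}=-\tfrac12\sum\varphi^{j\bar k}\partial_j\partial_{\bar k}\log\det(\varphi_{p\bar q}),$$
so that $\mathrm{Scal}=1$ for the Fubini--Study metric on $\mathbf{CP}^1$, as in \cite[\S8]{S}.

Song \cite{S} extended Theorem 1.1 to orbifolds with isolated singularities, where the expansion acquires point masses. In this paper we give a short proof of his theorem. Theorem 1.1 is not used; it is the case without singular points. Derivatives are always taken on local uniformizations, and $|\cdot|_{C^k}(z)$ is the norm of the $k$-jet at $z$.

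\begin{theorem}[Song \cite{S}]\label{main}
Let $M$ be a compact K\"ahler orbifold of dimension $n$ with isolated singularities $z_1,\dots,z_m$, and let $(L,h)$ be a positive holomorphic orbifold line bundle with $\omega=Ric(h)$. Let $G_i$ be the structure group of $z_i$, and $\tau_i$ the character by which it acts on the fibre of $L$. There are smooth functions $a_0=1$, $a_1=\mathrm{Scal}$, $a_2,\dots$ and a constant $\delta>0$ such that, for all $R$ and $k$,
\begin{equation}\label{est}
\Big|B_N-\sum_{0\le j<R}a_jN^{n-j}\Big|_{C^k}(z)\le C_{R,k}\big(N^{n-R}+N^{n+k/2}e^{-\delta Nr^2}\big),
\end{equation}
where $r$ is the distance from $z$ to the singular set. Moreover
\begin{equation}\label{weak}
B_N-\sum_{j=0}^na_jN^{n-j}-\sum_{i=1}^mb_N(i)\,\delta_{z_i}\longrightarrow0
\end{equation}
weakly, against every continuous function, where
$$b_N(i)=\frac1{|G_i|}\sum_{1\ne\gamma\in G_i}\frac{\tau_i(\gamma)^{-N}}{\det(I-\gamma|T_{z_i})}.$$
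\end{theorem}

Song works with invariant local frames \cite[\S4]{S}, that is, with $\tau_i=1$. Then $b_N(i)$ is his constant $b(i)$. For other bundles the factor $\tau_i(\gamma)^{-N}$ is necessary, as Section 7 shows.

The applications in \cite{S} follow in a few lines. The $C^{1,\alpha}$ convergence and the lower bound below were obtained there for abelian groups and conjectured in general. We claim no novelty for the general case; compare \cite[\S5.4]{MM}.

\begin{theorem}\label{second}
In the setting of Theorem \ref{main}, let $N$ run over the integers with $\tau_i^N=1$ for all $i$. Then $\inf_MB_N\ge cN^n$ for some $c>0$ and all large $N$. If $\phi$ is smooth, $\omega+\frac i{2\pi}\partial\dbar\phi>0$, and $\{\tilde S^N_i\}$ is an orthonormal basis for the metric $he^{-\phi}$ and its volume form, then
$$\frac1N\log\sum_i\|\tilde S^N_i\|^2_{h_N}\longrightarrow\phi\quad\text{in }C^{1,\alpha}(M)\text{ for every }\alpha<1.$$
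\end{theorem}

\begin{corollary}\label{cor}
For the same large $N$, the map $\Phi_N=[S_0^N,\dots,S^N_{d_N}]$ satisfies
$\big|\frac1N\Phi_N^*\omega_{FS}-\omega\big|_{C^k}(z)\le C_k\big(N^{-2}+N^{k/2}e^{-\delta Nr^2}\big)$.
\end{corollary}

Song's proof carries the parametrix of \cite{BS} over to an orbifold circle bundle. Dai, Liu and Ma \cite{DLM} treat general symplectic orbifolds by heat kernels and finite propagation speed; see also \cite[\S5.4]{MM}. The most direct route on orbifolds is that of Ross and Thomas \cite{RT}, continued in \cite{KR}. They average the local reproducing kernels of Berman, Berndtsson and Sj\"ostrand \cite{BBS}, whose construction uses almost holomorphic extensions and a recursion for the symbol (see \cite{HS} for a variant). On manifolds there are also the elementary proofs of Liu and Lu \cite{LL}, by peak sections of all orders, and of Hezari, Kelleher, Seto and Xu \cite{HKSX}, by perturbation of the Bargmann--Fock kernel at distance $O(N^{-1/2})$ from the diagonal. Most of the work in these direct proofs goes into building a local kernel, or a basis, that is accurate to arbitrarily high order.

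We omit that step. From the second order Taylor polynomial of $\varphi$ we write down two kernels $P$ and $Q$. Let $K$ be the Bergman kernel and $P^G$ the sum of the translates of $P$ under the structure group. Up to exponentially small errors,
$$KQ=K\quad\text{(mean value property)},\qquad KP=P^G\quad\text{(H\"ormander's estimate)}.$$
The difference $E=Q-P$ has size $N^{-1/2}$. Hence $K=P^G+KE$, and
$$K\sim(P+PE+PE^2+\cdots)^G.$$
Each term is an explicit integral, which Taylor's formula expands. There are no unknown coefficients to solve for, no almost holomorphic extensions, no families of normal coordinates and no shrinking cutoffs. The only global input is H\"ormander's estimate.

The idea of recovering an orthogonal projection from the Levi polynomial through an integral equation is due to Kerzman and Stein \cite{KS}, and to Ligocka \cite{Li} for the Bergman projection, both on strictly pseudoconvex domains. The columns of $P$ are Tian's lowest order peak sections, and the sum over the group appears in \cite{S,DLM,RT}. Composing kernels of the form polynomial times Gaussian is familiar from \cite{MM,Ch}. Charles \cite{Ch} also builds a projector on a symplectic manifold from a first order approximation, and uses the interpolation argument by which we control derivatives. Our contribution is the pair $P,Q$ and the proof that results from it.

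\section{Orbifolds and orbifold line bundles}

Every point of $M$ is the centre of a uniformization $\tilde U\subset\mathbf C^n$ on which a finite group $G$ acts linearly. The group is trivial at a regular point. Since the singularities are isolated, no $\gamma\ne1$ has the eigenvalue $1$. Let $\tau$ be the character of $G$ on the fibre of $L$ at $0$. Averaging a holomorphic frame against $\tau^{-1}$ gives a frame in which the sections of $L^N$ are the functions with $f(\gamma x)=\tau(\gamma)^Nf(x)$, and $h=e^{-\varphi}$ with $\varphi$ invariant. With $dx$ the Lebesgue measure,
$$dV=\rho\,dx,\qquad\rho=\pi^{-n}\det(\varphi_{j\bar k}).$$

Put $H_y(u,v)=\sum\varphi_{j\bar k}(y)u_j\bar v_k$ and $H_y(u)=H_y(u,u)$. The Levi polynomial
$$\Lambda_y(y+w)=\tfrac12\varphi(y)+\sum\varphi_j(y)w_j+\tfrac12\sum\varphi_{jk}(y)w_jw_k$$
is holomorphic in $w$, and Taylor's formula reads
\begin{equation}\label{taylor}
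\varphi(x)=2\Re\Lambda_y(x)+H_y(x-y)+q(x,y),\qquad q=O(|x-y|^3).
\end{equation}
Both $\Lambda_0$ and $H_0$ are $G$-invariant. After multiplying the frame by $e^{\Lambda_0}$ and changing coordinates linearly, we have $\Lambda_0=0$, $H_0(u)=|u|^2$ and $G\subset U(n)$. Let $U_1,U_2,U_3\subset\tilde U$ be the closed balls about $0$ of radii $r_0,2r_0,3r_0$, with $r_0$ so small that
\begin{equation}\label{pos}
H_y(x-y)-|q(x,y)|\ge\tfrac12|x-y|^2\qquad(x,y\in U_3).
\end{equation}
The interiors of finitely many sets $U_1/G$ cover $M$. We fix such a cover and work in one of its members.

We represent a section by $s=fe^{-N\varphi/2}$, so that $|s|$ is its pointwise norm. Integrals on $\tilde U/G$ are integrals on $\tilde U$ divided by $|G|$. If $s_i$ represents $S^N_i$, the Bergman kernel is
$$K(x,y)=\sum_is_i(x)\overline{s_i(y)},\qquad K(y,y)=B_N(y).$$
For kernels on $U_3\times U_3$ we write
$$AA'(x,y)=\int_{U_3}A(x,z)A'(z,y)\,dV(z),\qquad A^G(x,y)=\sum_{\gamma\in G}\tau(\gamma)^{-N}A(\gamma x,y).$$
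Clearly $A^GA'=(AA')^G$. Let $\Pi$ be the orthogonal projection onto $H^0(M,L^N)$. If $A(\cdot,y)$ is supported in the interior of $U_3$, then $A^G(\cdot,y)$, extended by zero, is a section of $L^N$ over $M$. Since $K(x,\gamma z)=\tau(\gamma)^{-N}K(x,z)$,
\begin{equation}\label{unfold}
\Pi\big(A^G(\cdot,y)\big)=KA(\cdot,y)\quad\text{on }U_3.
\end{equation}
We take $N$ large throughout. The remaining $N$ only affect the constants in \eqref{est}.

\section{The $\dbar$-equation}

\begin{theorem}[H\"ormander's estimate]
There is a constant $C$ such that, for large $N$, every smooth section $t$ of $L^N$ satisfies $\|t-\Pi t\|_{L^2}^2\le CN^{-1}\|\dbar t\|_{L^2}^2$.
\end{theorem}

This standard fact has the same proof on orbifolds as on manifolds; see \cite[\S5.4]{MM} or \cite[\S2]{KR}. The Bochner--Kodaira identity gives $\Box\ge cN$ on $L^N$-valued $(0,1)$-forms, and Baily's Hodge decomposition \cite{B} gives $t-\Pi t=\dbar^*\Box^{-1}\dbar t$. We need only a crude pointwise consequence.

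\begin{lemma}\label{point}
$\sup_{U_2}|t-\Pi t|\le CN^n\sup_M|\dbar t|$.
\end{lemma}

\begin{proof}
Write $t-\Pi t=fe^{-N\varphi/2}$, and let $D$ be the ball of radius $r_0/N$ about $x\in U_2$. The Cauchy--Pompeiu formula on the complex lines through $x$ shows that $f(x)$ differs from the mean of $f$ over $D$ by at most $C\sup_D|\dbar f|$. The oscillation of $N\varphi$ on $D$ is bounded, so
$$|t-\Pi t|(x)\le CN^n\|t-\Pi t\|_{L^2}+C\sup_M|\dbar t|.$$
Now apply Theorem 3.1.
\end{proof}

\section{The local model}

Fix an integer $J\ge1$, the number of terms of the series that we shall keep. Constants $c,C>0$ may depend on $J$, but not on $N$ or on the points. Choose $\chi_0\in C_0^\infty(\mathbf R,[0,1])$ equal to $1$ near $0$, with support so small that $\chi(x,y)=\chi_0(H_y(x-y))$ is supported in $|x-y|<r_0/J$. Define
\begin{gather*}
\psi(x,y)=i\Im\Lambda_y(x)-\tfrac12H_y(x-y),\\
P=N^n\chi\,e^{N(\psi-q/2)},\qquad Q=N^n\chi\,e^{N(\psi+q/2)}\,\frac{\rho(y)}{\rho(x)},\qquad E=Q-P.
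\end{gather*}
By \eqref{pos}, $\Re(\psi\pm q/2)\le-\frac14|x-y|^2$. Therefore
\begin{equation}\label{Epoint}
|E(x,y)|\le CN^n\big(N|q(x,y)|+|\rho(x)-\rho(y)|\big)e^{-N|x-y|^2/4},
\end{equation}
and since $q=O(|x-y|^3)$,
\begin{equation}\label{small}
\int|E(x,y)|\,dV(x)\le CN^{-1/2}.
\end{equation}

\begin{lemma}\label{KQ}
On $U_2\times U_2$ we have $KQ=K+O(e^{-cN})$ and $|K|\le CN^n$. Also $\|B_N\|_{C^k(U_1)}\le C_kN^{n+k}$ for all $k$.
\end{lemma}

\begin{proof}
Let $s=fe^{-N\varphi/2}$ with $f$ holomorphic, and let $y\in U_2$. By \eqref{taylor}, $-\varphi/2+\bar\psi+q/2=-\Lambda_y-H_y$. Hence
$$\int s(z)\overline{Q(z,y)}\,dV(z)=N^n\rho(y)\int\big(fe^{-N\Lambda_y}\big)(y+w)\,\chi_0(H_y(w))e^{-NH_y(w)}\,dw.$$
In linear coordinates that make $H_y$ standard, this is the integral of a holomorphic function against a radial weight. The mean value property gives
\begin{equation}\label{mean}
\int s(z)\overline{Q(z,y)}\,dV(z)=c_N\,s(y),
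\end{equation}
where $c_N=(N/\pi)^n\int\chi_0(|w|^2)e^{-N|w|^2}dw=1+O(e^{-cN})$ does not depend on $y$. Thus $KQ=c_NK$. Differentiating \eqref{mean} in $y$ and applying Bessel's inequality, we get
$$\sum_i|D^\alpha s_i(y)|^2\le C\int|D_y^\alpha Q(z,y)|^2\,dV(z)\le C_\alpha N^{n+2|\alpha|}.$$
The bounds on $K$ and $B_N$ follow by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{KP}
On $U_2\times U_2$ we have $KP=P^G+O(e^{-cN})$.
\end{lemma}

\begin{proof}
By \eqref{taylor}, $\psi-q/2=\Lambda_y-\varphi/2$. So $P(\cdot,y)$ represents the holomorphic function $N^ne^{N\Lambda_y}$ multiplied by $\chi$. Where $d\chi\ne0$ we have $|x-y|\ge c$. Hence the section $t=P^G(\cdot,y)$ satisfies $\dbar t=O(e^{-cN})$ on $M$. Apply Lemma \ref{point} and \eqref{unfold}.
\end{proof}

We also need the second order expansion of $\psi$. Put
$$\theta_y(u)=\Im\Lambda_y(y+u),\qquad\beta_y(u,v)=H_y(u,v)-\tfrac12H_y(u)-\tfrac12H_y(v).$$
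Then
\begin{equation}\label{phase}
\psi(y+u,y+v)=i\theta_y(u)-i\theta_y(v)+\beta_y(u,v)+O(|u|^3+|v|^3).
\end{equation}
Indeed, $\psi$ depends linearly on $\varphi$, and the three summands of \eqref{taylor} contribute $i\theta_y(u)-i\theta_y(v)$, $\beta_y(u,v)$ and the error term, in that order.

\section{The Bergman kernel on $M$}

\begin{proposition}\label{series}
On $U_1\times U_1$ we have $K=\sum_{j<J}(PE^j)^G+O(N^{n-J/2})$.
\end{proposition}

\begin{proof}
Subtracting Lemma \ref{KP} from Lemma \ref{KQ} gives
\begin{equation}\label{inteq}
K-KE=P^G+O(e^{-cN})\quad\text{on }U_2\times U_2.
\end{equation}
For $y\in U_1$ and $1\le j\le J$, the function $E^j(\cdot,y)$ is supported in $U_2$, and by \eqref{small} its $L^1$ norm is $O(N^{-j/2})$. Compose \eqref{inteq} on the right with $E^j$ and sum over $0\le j<J$. The left side telescopes to $K-KE^J$, and $KE^J=O(N^{n-J/2})$ because $|K|\le CN^n$.
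\end{proof}

It remains to expand the terms. Below, a polynomial $p(y,u)$ is a polynomial in $u$ and $\bar u$ whose coefficients are smooth in $y$ and independent of $N$.

\begin{lemma}\label{words}
Let $A=A_0A_1\cdots A_j$, where $j<J$ and each factor is $P$ or $Q$. There are polynomials $p_\nu$, with $p_0=1$ and $p_\nu(y,-u)=(-1)^\nu p_\nu(y,u)$, such that on $U_1\times U_1$
\begin{equation}\label{form}
A(x,y)=N^ne^{N\psi(x,y)}\sum_{\nu<J}N^{-\nu/2}p_\nu\big(y,\sqrt N(x-y)\big)+O(N^{n-J/2}).
\end{equation}
\end{lemma}

\begin{proof}
All data depend smoothly on $y$, which we mostly suppress. Write $x=y+w_0$ and call the variables of integration $y+w_1,\dots,y+w_j$. Put $w=(w_0,\dots,w_j)$ and $w_{j+1}=0$. Then
\begin{gather*}
A(x,y)=N^{n(j+1)}e^{iN\theta(w_0)}\int a(w)e^{N\Phi(w)}\,dw_1\cdots dw_j,\\
\Phi(w)=\sum_{\mu=0}^j(\psi\pm q/2)(y+w_\mu,y+w_{\mu+1})-i\theta(w_0).
\end{gather*}
Here $a$ is smooth and independent of $N$, and $a(0)=\rho(y)^j$. It is supported in the compact convex set where $|w_\mu-w_{\mu+1}|\le r_0/J$ for all $\mu$. On this set
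$$\Re\Phi\le-\tfrac14\sum|w_\mu-w_{\mu+1}|^2\le-c|w|^2.$$
By \eqref{phase} the terms in $\theta$ cancel, so $\Phi=\Phi_2+O(|w|^3)$ with $\Phi_2(w)=\sum\beta(w_\mu,w_{\mu+1})$.

Substituting $w=\eps u$ with $\eps=N^{-1/2}$, we obtain
$$A(x,y)=N^ne^{iN\theta(w_0)}\int F(\eps,u)\,du_1\cdots du_j,\qquad F(\eps,u)=a(\eps u)e^{\Phi(\eps u)/\eps^2}.$$
Since $\Phi(\eps u)/\eps^2=\int_0^1(1-t)\Phi''(t\eps u)(u,u)\,dt$, the function $F$ is smooth for $|\eps|\le1$, and
$$|\partial_\eps^JF|\le C(1+|u|)^{3J}e^{-c|u|^2}.$$
We may therefore replace $F$ by its Taylor polynomial of degree $J-1$ at $\eps=0$, changing the integral by $O(\eps^J)$. The coefficient of $\eps^\nu$ is $e^{\Phi_2(u)}$ times a polynomial. This polynomial has the parity of $\nu$ because $F(-\eps,-u)=F(\eps,u)$, and for $\nu=0$ it is $\rho(y)^j$.

To integrate these coefficients, differentiate the Gaussian identity
$$\rho(y)\int e^{H(u,v)+H(v,u')-H(v)}\,dv=e^{H(u,u')}$$
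in $u$ and $\bar u'$ at $u'=0$. This shows that for each polynomial $p$ there is a polynomial $\tilde p$ with
$$\rho(y)\int e^{\beta(u,v)}p(v)e^{-H(v)/2}\,dv=\tilde p(u)e^{-H(u)/2},$$
and that $\tilde p=1$ when $p=1$. As $\beta(u_j,0)=-H(u_j)/2$, we can apply this formula to $u_j,\dots,u_1$ in turn. The coefficient of $\eps^\nu$ becomes $p_\nu(y,u_0)e^{-H(u_0)/2}$, with $p_0=1$. Parity is preserved because $\Phi_2$ is even. Finally, $iN\theta(w_0)-H(u_0)/2=N\psi(x,y)$.
\end{proof}

Each $PE^j=P(Q-P)^j$ is a signed sum of such products, and for $j\ge1$ the signs add up to zero. So $\sum_{j<J}PE^j$ again has the form \eqref{form} with $p_0=1$. With Proposition \ref{series} this proves the following.

\begin{proposition}\label{kernel}
There are polynomials $p_\nu$ of parity $\nu$, with $p_0=1$, such that on $U_1\times U_1$
$$N^{-n}K(x,y)=\sum_{\gamma\in G}\tau(\gamma)^{-N}e^{N\psi(\gamma x,y)}\sum_{\nu<J}N^{-\nu/2}p_\nu\big(y,\sqrt N(\gamma x-y)\big)+O(N^{-J/2}).$$
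\end{proposition}

\section{Proof of the main theorems}

Set $x=y$ in Proposition \ref{kernel} and put $a_j(y)=p_{2j}(y,0)$. The odd polynomials vanish at $u=0$, so on $U_1$
\begin{equation}\label{diag}
N^{-n}B_N=\sum_{2j<J}a_jN^{-j}+\sum_{\gamma\ne1}\tau(\gamma)^{-N}F_\gamma+D_N,\qquad D_N=O(N^{-J/2}),
\end{equation}
where
$$F_\gamma(y)=e^{N\psi(\gamma y,y)}\sum_{\nu<J}N^{-\nu/2}p_\nu\big(y,\sqrt N(\gamma y-y)\big).$$
Let $\gamma\ne1$. By \eqref{phase} at the origin and by \eqref{pos},
$$\psi(\gamma y,y)=\langle\gamma y,y\rangle-|y|^2+O(|y|^3),\qquad\Re\psi(\gamma y,y)\le-\tfrac14|\gamma y-y|^2\le-2\kappa|y|^2,$$
where $\kappa>0$ depends only on $G$. A derivative of order $l\ge1$ of $N\psi(\gamma y,y)$ is thus $O(N^{l/2}(1+\sqrt N|y|))$. Absorbing the powers of $\sqrt N|y|$ into half of the exponential, we get
\begin{equation}\label{Fbound}
|F_\gamma|_{C^k}(y)\le C_kN^{k/2}e^{-\kappa N|y|^2}.
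\end{equation}
We also have
\begin{equation}\label{Flim}
F_\gamma(u/\sqrt N)-e^{\langle\gamma u,u\rangle-|u|^2}\longrightarrow0\quad\text{uniformly for }|u|\le r_0\sqrt N.
\end{equation}
This is clear for bounded $u$, and both terms are $O(e^{-\kappa|u|^2})$.

By \eqref{diag} and \eqref{Fbound}, at a regular point the $a_j$ are the coefficients of an asymptotic expansion of $B_N$. They are therefore independent of $J$, the cutoff and the uniformization. By continuity they define smooth functions on $M$, and $a_0=1$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The estimate.} Lemma \ref{KQ} and \eqref{Fbound} give $\|D_N\|_{C^{2k}}\le CN^{2k}$. By the Landau--Kolmogorov interpolation inequality on the ball $U_1$,
$$\|D_N\|_{C^k}\le C\|D_N\|_{C^0}^{1/2}\|D_N\|_{C^{2k}}^{1/2}\le CN^{k-J/4}.$$
Take $J=4(R+k)+1$. Then $D_N$ and the terms $a_jN^{-j}$ with $j\ge R$ are $O(N^{-R})$ in $C^k$. If $G$ is not trivial, then $r\le C|y|$ on $U_1$. So \eqref{diag} and \eqref{Fbound} give \eqref{est}, with $\delta$ depending only on the fixed cover.

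\emph{The point masses.} By a partition of unity it suffices to test against a continuous function $f$ supported in $U_1/G$. With $J=2n+1$, formula \eqref{diag} gives
$$\int_M\Big(B_N-\sum_{j\le n}a_jN^{n-j}\Big)f\,dV=\frac1{|G|}\sum_{\gamma\ne1}\tau(\gamma)^{-N}N^n\int_{U_1}F_\gamma f\rho\,dy+O(N^{-1/2}).$$
Put $y=u/\sqrt N$. By \eqref{Fbound}, \eqref{Flim} and dominated convergence,
$$N^n\int_{U_1}F_\gamma f\rho\,dy\longrightarrow\frac{f(0)}{\pi^n}\int_{\mathbf C^n}e^{-\langle(I-\gamma)u,u\rangle}du=\frac{f(0)}{\det(I-\gamma)},$$
where the last integral is computed by diagonalizing $\gamma$. This proves \eqref{weak}.

\emph{The coefficient $a_1$.} By continuity it is enough to consider one regular point. Choose K\"ahler normal coordinates and a frame there, so that $\varphi=|x|^2+\varphi_4(x)+O(|x|^5)$ with $\varphi_4$ homogeneous of degree four. With $\Delta=\sum\partial_j\partial_{\bar j}$,
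$$q(x,0)=\varphi_4(x)+O(|x|^5),\qquad\pi^n\rho(x)=1+\Delta\varphi_4(x)+O(|x|^3).$$
Take $J=1$ and $\eps=N^{-1/2}$. By \eqref{inteq}, $B_N(0)=N^n+KE(0,0)+O(e^{-cN})$, so
$$a_1(0)=\lim_{N\to\infty}\int N^{-n}K(0,\eps v)\cdot N^{1-n}E(\eps v,0)\,\rho(\eps v)\,dv.$$
The first factor is bounded and tends to $e^{-|v|^2/2}$, by Proposition \ref{kernel} and the Hermitian symmetry of $K$. The second tends to $(\varphi_4-\Delta\varphi_4)(v)e^{-|v|^2/2}$ by the definition of $E$, and by \eqref{Epoint} it is at most $C(|v|^4+|v|^2)e^{-|v|^2/4}$. Since $\pi^{-n}\int p\,e^{-|v|^2}dv=(e^\Delta p)(0)$ for every polynomial $p$, we conclude that
$$a_1(0)=\tfrac12\Delta^2\varphi_4-\Delta^2\varphi_4=-\tfrac12\Delta\log\rho\,(0)=\mathrm{Scal}(0).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{second} and Corollary \ref{cor}]
When $\tau^N=1$, formulas \eqref{diag} and \eqref{Flim} give, uniformly for $|u|\le r_0\sqrt N$,
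$$N^{-n}B_N(u/\sqrt N)=\sigma(u)+o(1),\qquad\sigma(u)=\sum_{\gamma\in G}e^{\langle\gamma u,u\rangle-|u|^2}.$$
For each $d$, the operator $|G|^{-1}\sum_\gamma\gamma^{\otimes d}$ is an orthogonal projection, so $\sum_\gamma\langle\gamma u,u\rangle^d\ge0$. Expanding the exponential gives $\sigma(u)\ge|G|e^{-|u|^2}$. As $\sigma\to1$ at infinity, $\inf\sigma>0$, which proves the lower bound.

By \eqref{est} with $R=1$, a derivative of order $l\ge1$ of $N^{-n}B_N$ is $O(N^{-1}+N^{l/2}e^{-\delta Nr^2})$. By the lower bound and the chain rule, the same holds for $\log B_N$. This proves the corollary, because $\frac1N\Phi_N^*\omega_{FS}-\omega=\frac i{2\pi N}\partial\dbar\log B_N$. It also shows that $\frac1N\log B_N$ tends to $0$ in $C^1$ and is bounded in $C^2$, so it tends to $0$ in $C^{1,\alpha}$. Apply this to the Bergman function $\tilde B_N$ of $he^{-\phi}$, and note that $\sum\|\tilde S^N_i\|^2_{h_N}=e^{N\phi}\tilde B_N$.
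\end{proof}

\section{Examples}

If $\varphi=|x|^2$ near a singular point, then $q=0$ and $\rho$ is constant. So $E=0$, and \eqref{inteq} gives at once
$$B_N(y)=N^n\sum_{\gamma\in G}\tau(\gamma)^{-N}e^{N(\langle\gamma y,y\rangle-|y|^2)}+O(e^{-cN})$$
for $y$ near $0$.

Let $M$ be the weighted projective plane with weights $1,1,2$, and let $L=\mathcal O(1)$. There is one singular point, with $G=\{\pm I\}$ and $\tau(-I)=-1$, so $b_N=(-1)^N/8$. Testing \eqref{weak} against the constant $1$ shows that $\dim H^0(M,L^N)$ is a polynomial in $N$ plus $(-1)^N/8+o(1)$. Counting monomials confirms this:
$$\dim H^0(M,L^N)=\frac{(N+2)^2}4-\frac18+\frac{(-1)^N}8.$$
Thus the point masses do depend on $N$ when the structure group acts nontrivially on the fibre.

\end{document}
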